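\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Stable localized labyrinthine patterns of prescribed topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Labyrinths confined to a finite region of a uniform medium occur in Nature and in simulations, but their stability has rested on numerical evidence. Here we prove their existence and stability in a homogeneous and isotropic Swift-Hohenberg equation that differs from the cubic one by an arbitrarily small nonlinear term. In this single equation, any finite portion of any monochromatic wave in 2D or 3D is reproduced, up to a deformation of space, by an exponentially localized local minimizer of the free energy. Its power spectrum is a ring or shell that is as uniform as desired. These states occupy pinning intervals that accumulate at the Turing point, and the number that coexist grows without bound.
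\end{abstract}

\maketitle

Systems driven out of equilibrium often organize into patterns with an intrinsic wavelength \cite{CH}. When such a pattern competes with a stable uniform state, it can remain confined to a bounded region over a whole interval of parameters, the pinning range \cite{Pomeau,Knobloch}. The theory of these localized states is well developed in one dimension. Much less is known in the plane and in space \cite{BHL}.

Labyrinths are disordered patterns that have a well-defined wavelength and a powderlike ring spectrum \cite{EC}. Clerc, Echeverr\'ia-Alar, and Tlidi found stable localized labyrinthine patterns (LLP) in 2D and 3D simulations of the Swift-Hohenberg equation (SHE) and related models, and followed three branches across a pinning range \cite{CET}. The rigorous results on multidimensional localized states concern other objects. Radial spots and rings bifurcate from the Turing point \cite{LS}. Computer-assisted proofs establish individual nonradial planar states \cite{CLN} and decide their stability \cite{Cadiot}, most recently with no symmetry imposed \cite{Blanco}. To our knowledge, no proof covers stable localized labyrinths in either dimension.

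In this Letter, we give such a proof for a slightly perturbed SHE. We show that one equation supports stable LLP of unlimited complexity, that their topology can be chosen in advance, and that their spectrum is a uniform ring or shell. The price is the perturbation, which we construct and which can be made arbitrarily small. The argument uses no computation.

The SHE reads \cite{SH}
\begin{equation}
\partial_t u=\epsilon u-u^3-\nu\nabla^2u-\nabla^4u,
\label{SHE}
\end{equation}
where $u$ is a real field on $\mathbb R^d$, $d=2$ or $3$, and $\epsilon$ is the control parameter. For $\nu>0$, a rescaling sets $\nu=2$, so that the critical wavelength is $\lambda_c=2\pi$. The homogeneous state $u_s=\sqrt\epsilon$ is then linearly stable when $\mu=2\epsilon-1$ is positive, and $\mu=0$ is its Turing point. We consider the gradient flow $\partial_tu=-\delta\mathcal F/\delta u$ of the free energy
\begin{multline}
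\mathcal F=\int\Big[\tfrac12(\nabla^2u)^2-|\nabla u|^2+\tfrac14(u^2-\epsilon)^2\\
+P(u-u_s,\nabla u)\Big]dx .
\label{F}
\end{multline}
For $P=0$, this is Eq.~(\ref{SHE}). In 2D, our $P(s,\xi)$ depends on $s$ alone, so it only changes the reaction term. In 3D, it depends on $s$ and $|\xi|$, so it also adds nonlinear diffusion. In both cases the medium stays homogeneous and isotropic. Since $P$ vanishes at $s=0$ with its first and second derivatives, the state $u_s$ and its Turing point are unchanged.

The patterns to be reproduced are monochromatic waves, that is, real solutions of $\nabla^2\phi+\phi=0$ in $\mathbb R^d$. They include all samples of the isotropic random wave \cite{Berry}. We call the components of $\{\phi>1\}$ and $\{\phi<-1\}$ the \emph{corridors} of $\phi$. The normalized power spectrum of a localized field $w$ is $S_w=|\hat w|^2/\int|\hat w|^2dk$. It will be compared with the isotropic ring
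\begin{equation}
S_\mu(k)=\frac{c_\mu}{[(1-|k|^2)^2+\mu]^2},\qquad \int S_\mu\,dk=1 .
\end{equation}

\begin{theorem}
Let $d=2$ or $3$ and $\varrho>0$. There are a function $P$ as above, with $\|P\|_{C^2}\le\varrho$, and positive sequences $\mu_n\to0$, $a_n\to0$ with the following property.

Take any monochromatic wave $\phi$, any closed ball $\mathcal B$ in which $\nabla\phi\neq0$ wherever $\phi=\pm1$, and any $\delta>0$. For all large $n$ and every $\mu\in[\mu_n,2\mu_n]$, there is a nonempty set $\mathcal M\subset H^2(\mathbb R^d)$, compact up to translations, such that $u=u_s+a_nw$ is a steady state for each $w\in\mathcal M$, and:

(i) Localization. The field $w$ decays exponentially. Moreover, $|w|<\delta$ outside a ball whose radius does not depend on $n$ or $\mu$.

(ii) Pattern. There is a diffeomorphism $\Phi$ of $\mathbb R^d$ such that, in $\mathcal B$, $|w\circ\Phi-\phi|<\delta$ and $w\circ\Phi$ has exactly the corridors of $\phi$. No corridor of $w$ contains a ball of diameter $\lambda_c$.

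(iii) Powder spectrum. $\int|S_w-S_\mu|\,dk<\delta$.

(iv) Stability. The state $u$ is a local minimizer of $\mathcal F$, and its linearization has no unstable spectrum. For every $b>0$, solutions that start close enough to $u_s+a_n\mathcal M$ in $H^2$ stay within distance $b$ of this set for all $t\ge0$.

The number of noncongruent stable states of this kind that coexist for $\mu\in[\mu_n,2\mu_n]$ tends to infinity with $n$.
\end{theorem}

The function $P$ is chosen before the pattern. Any finite list of labyrinths therefore shares all but finitely many of the pinning intervals $[\mu_n,2\mu_n]$. Each interval is as wide as its distance to the Turing point.

The available topologies are very rich. Every finite rooted tree describes the nesting of the nodal domains inside a closed nodal curve or surface of some monochromatic wave \cite{CS}. In 3D, every closed connected surface, however knotted, is a regular nodal component of such a wave, up to a diffeomorphism of space \cite{EP}. Multiplying the wave by a large generic constant turns regular compact nodal components into corridor walls. Thus the stable LLP realize all nestings of closed walls, and in 3D walls of every genus and knot type.

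The mechanism is a barrier against reconnection. Near the Turing point, a field of low energy is locally close to a monochromatic wave. Its contour $\{w=\ell\}$ can change topology only when a critical value crosses the level $\ell$. At that moment, the distribution of the values of $w$ has a van Hove singularity \cite{vH} at $\ell$, which a sharp feature in the potential can detect. In 2D, for $\ell>0$, we use the profile $v_\tau(w-\ell)$ with
\begin{equation}
v_\tau(t)=\tau^{1/4}\,\mathrm{Re}\int_0^\infty\lambda^{1/2}e^{-\tau\lambda}e^{i(\lambda t+\pi/4)}d\lambda ,
\label{v}
\end{equation}
a half-derivative of a Lorentzian of width $\tau$. At positive levels, the relation $\nabla^2w\simeq-w$ forces $w$ to be strictly concave in some direction. Integration along that direction undoes the half-derivative and leaves a positive energy. This energy is of order $\tau^{1/4}$ for a regular contour, and at least of order $\tau^{-1/4}$ at any critical point, even a degenerate one. For small $\tau$, the topology of the contours is trapped, and $\mathcal F$ has a minimizer in each of the classes we need.

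The ring spectrum has a separate origin. We surround the labyrinth with a halo of nested crests, whose heights are also trapped. These crests force a minimum of power into every direction, while minimization of the energy forbids any excess. The complete proof is in the Supplemental Material below.

Several ingredients come from earlier work. Enciso and Peralta-Salas prescribed nodal hypersurfaces for the Allen-Cahn equation in $d\ge4$ by perturbing monochromatic waves \cite{EP}. Their solutions are unstable and decay algebraically. Minimization in topological classes was used for fourth-order equations in 1D by Kalies, Kwapisz, and VanderVorst \cite{KKV}. Barriers that preserve the topology of level sets appear in shape optimization \cite{AS}. The link between the near-threshold energy and the Stein-Tomas inequality was exploited by Lenzmann and Weth \cite{LW}. Our compactness and stability argument follows Cazenave and Lions \cite{CL}.

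Stable LLP of unlimited complexity therefore exist in a homogeneous, isotropic medium with purely local interactions. The result has limits. The perturbation of the reaction term is small in $C^1$, but its higher derivatives are not controlled. The labyrinths have small amplitude, and their shape is prescribed only up to a deformation. Nonlinear stability is proved for the set $\mathcal M$, whose members all have properties (i)--(iii). Proving that the large-amplitude LLP of Ref.~\cite{CET} exist for $P=0$, and deciding whether they snake, remain open problems.

\onecolumngrid
\section*{Supplemental Material}

A level $\ell$ is \emph{regular} for $z$ if $\nabla z\ne0$ wherever $z=\ell$. Given a finite set $\mathcal L$ of levels, two functions $z,z'$ have the same \emph{type} on a set if $\mathrm{sgn}(z-\ell)=\mathrm{sgn}(z'-\ell)$ there for all $\ell\in\mathcal L$.

We use Thom's isotopy theorem in the following form. Let $z,z'$ be $C^2$, and let the levels be regular for $z$ on a compact set $K$. If $z'$ is sufficiently $C^1$-close to $z$ near $K$, there is a diffeomorphism $\Psi$, uniformly close to the identity, such that $z'\circ\Psi$ has the type of $z$ on $K$. It is the time-one map of the field $-(z'-z)\nabla z_t/|\nabla z_t|^2$, with $z_t=z+t(z'-z)$, cut off away from $K$ and from the levels. If $|z-\ell|+|\nabla z|\ge\tau$ everywhere for all $\ell\in\mathcal L$, then $\|z'-z\|_{C^1(\mathbb R^d)}\le\tau/8$ is close enough for every $K$.

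\subsection*{1. Monochromatic waves}

Put $\sigma=(d-1)/2$. Let $\mathcal H$ be the real Hilbert space of $g\in L^2(S^{d-1})$ with $g(-\omega)=\overline{g(\omega)}$, with norm $\|g\|$, and let
\[
Eg(x)=\frac1{2(2\pi)^\sigma}\int_{S^{d-1}}e^{i\omega\cdot x}g(\omega)\,d\omega .
\]
The Stein-Tomas and Agmon-H\"ormander inequalities \cite{Stein,Hormander} give, for all $g\in L^2(S^{d-1})$,
\begin{equation}
\|Eg\|_{L^6}+\|Eg\|_{L^\infty}\le C\|g\|,\qquad \int_{|x|<R}|Eg|^2dx\le CR\|g\|^2 .
\label{ST}
\end{equation}
For smooth $g\in\mathcal H$, stationary phase gives, with $\vartheta=\arg g(\omega)-\sigma\pi/2$,
\begin{equation}
r^\sigma Eg(r\omega)=|g|\cos(r+\vartheta)+O(1/r),\qquad
r^\sigma\partial_r[Eg(r\omega)]=-|g|\sin(r+\vartheta)+O(1/r).
\label{far}
\end{equation}
By density, $Eg$ and $\nabla Eg$ vanish at infinity for every $g\in\mathcal H$. Weak convergence in $\mathcal H$ implies $C^1_{\rm loc}$ convergence of $Eg$.

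\begin{lemma}
There is a sequence $\phi_i=Eg_i$, dense in $C^1_{\rm loc}$ among monochromatic waves, such that $g_i=A_i\exp(\mathrm i\theta_i)$ with $\theta_i$ smooth, real, and odd, the constants $A_i>0$ are distinct, and $\pm1$ are regular for each $\phi_i$.
\end{lemma}

\begin{proof}
Truncating its Bessel expansion approximates any wave by $Eg$ with $g$ smooth \cite{CS}. Take $A>\sup|g|$ and divide a hemisphere into small cells. On each cell, write the mean of $g/A$ as the average of two unit complex numbers, and assign them to two halves of equal area. Extend to the sphere by conjugation. This gives $Ae^{i\theta}$ with $\theta$ odd, which tends weakly to $g$ as the cells shrink. Smoothing $\theta$ changes it arbitrarily little in $L^2$. By Sard's theorem, a slight change of $A$ makes $\pm1$ regular and avoids any earlier value of $A$. Separability gives the sequence.
\end{proof}

The \emph{crests} of $\phi_i$ are the hypersurfaces $\Gamma_p=\{r\omega:\ r=\pi p+\sigma\pi/2-\theta_i(\omega)\}$. By Eq.~(\ref{far}), there are $C_i$ and $p_i\ge2C_i$ such that for $p\ge p_i$ the crests are nested around the origin and
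\begin{equation}
(-1)^p\phi_i\ge A_i(\pi p)^{-\sigma}(1-C_i/p)\quad\text{on }\Gamma_p .
\label{crest}
\end{equation}
The next lemma shows that such heights require power in every direction, wherever the crests are located.

\begin{lemma}
Let $g\in\mathcal H$, $A,C_0>0$, and $p_0\ge2C_0$. Suppose that for every large $N$ and every $\omega$ there are $0\le t_{p_0}\le\dots\le t_N\le CN^8$ with $(-1)^pEg(t_p\omega)\ge A(\pi p)^{-\sigma}(1-C_0/p)$. Then $|g|\ge A$ almost everywhere.
\end{lemma}

\begin{proof}
We may take $A=1$. Put $q=1/\sigma\in\{1,2\}$, $T=CN^8$, and $H(y)=\mathrm{sgn}(y)\,(|y|^q-1/(\pi N))_+$. At $t_p$, we have $(-1)^pH(Eg)\ge1/(\pi p)-C/p^2-1/(\pi N)$. Summing the variation between consecutive points, and discarding the bounded contribution of $r\le1$, gives on every ray
\begin{equation}
\int_1^T|\partial_rH(Eg(r\omega))|\,dr\ge\frac2\pi\log N-C .
\label{TV}
\end{equation}

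Let $U=r^\sigma Eg$ and $W=r^\sigma\partial_rEg$. Let $e(r,\omega)$ be the Euclidean distance from $(U,W)$ to the pair of leading terms in Eq.~(\ref{far}). Then $R^{-1}\int_1^R\!\int e^2\,d\omega\,dr\to0$ as $R\to\infty$. This holds for smooth $g$ by Eq.~(\ref{far}), and extends to $\mathcal H$ by the second bound in Eq.~(\ref{ST}), applied to $g$ and $\omega_jg$. Integration by parts and the Cauchy-Schwarz inequality yield
\begin{equation}
\int_1^T\!\!\int(e+e^2)\,d\omega\,\frac{dr}r=o(\log N).
\label{err}
\end{equation}

Fix $b<1$ and let $\omega\in\Omega=\{|g|\le b\}$. The integrand of Eq.~(\ref{TV}) equals $q|U|^{q-1}|W|/r$ where $|U|^q>r/(\pi N)$, and vanishes almost everywhere else. For $r\le4\pi N$, we use
\[
q|U|^{q-1}|W|\le b^q\,q|\cos(r+\vartheta)|^{q-1}|\sin(r+\vartheta)|+C(e+e^2).
\]
The periodic function $q|\cos|^{q-1}|\sin|$ has mean $2/\pi$, so the first term contributes at most $(2/\pi)b^q\log N+C$. For $r>4\pi N$, the integrand is nonzero only if $|U|>2$. Then $e\ge1$, and the integrand is at most $Ce^2/r$. Integrate Eq.~(\ref{TV}) over $\Omega$, divide by $\log N$, and use Eq.~(\ref{err}). In the limit, $|\Omega|\le b^q|\Omega|$, so $|\Omega|=0$.
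\end{proof}

\subsection*{2. The energy near the Turing point}

Fix a smooth $\eta$ with $0\le\eta\le1$, supported in $(1/2,2)$ and equal to $1$ near $1$. Let $\tilde w$ be the function with Fourier transform $\eta(|k|)\hat w(k)$, where $\hat w=\int we^{-ik\cdot x}dx$. For small $\mu>0$, define
\[
m(\rho)=(1-\rho^2)^2+\mu,\qquad Z=\int\frac{\eta^2}{m}\rho^{d-1}d\rho,\qquad \kappa=\frac{\pi}{2Z}=\sqrt\mu\,(1+o(1)),
\]
\[
\|w\|_\mu^2=\frac1\kappa\int\big[(w+\nabla^2w)^2+\mu w^2\big]dx,\qquad
Jg(x)=\frac1Z\int\frac{\eta(\rho)}{m(\rho)}Eg(\rho x)\,\rho^{d-1}d\rho .
\]
By Plancherel's theorem, $J$ is an isometry from $\mathcal H$ into $(H^2,\|\cdot\|_\mu)$, and its adjoint satisfies
\[
EJ^*w(x)=(2\pi)^{-d}\int\eta(|k|)\,\hat w(k)\,e^{ix\cdot k/|k|}dk .
\]

\begin{lemma}
With constants independent of $\mu$ and $w$:

(a) $\|\partial^\alpha\tilde w\|_{L^6}+\|\partial^\alpha\tilde w\|_{L^\infty}\le C_\alpha\|w\|_\mu$ for every $\alpha$.

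(b) $\|w-\tilde w\|_{H^2}+\|\tilde w+\nabla^2\tilde w\|_{L^\infty}\le C\sqrt\kappa\,\|w\|_\mu$. Hence $\|w\|_{L^\infty}\le C_*\|w\|_\mu$.

(c) $|\tilde w(x)-EJ^*w(x)|\le C|x|\sqrt\kappa\,\|w\|_\mu$.

(d) For fixed $g\in\mathcal H$, both $Jg$ and $\widetilde{Jg}$ tend to $Eg$ in $C^1(\mathbb R^d)$ as $\mu\to0$.

(e) If $\|w\|_\mu\le M$ and $0<h\le1$, connected subsets of $\{|\tilde w|\ge h\}$ have diameter at most $C(M)h^{-8}$.
\end{lemma}

\begin{proof}
For (a), write $\tilde w$ in polar Fourier variables and apply Eq.~(\ref{ST}) on each sphere. The Cauchy-Schwarz inequality then gives $\int\eta\,\|\hat w(\rho\,\cdot)\|\rho^{d-1}d\rho\le C(Z\kappa)^{1/2}\|w\|_\mu$, and $Z\kappa=\pi/2$.

Parts (b) and (c) follow from $\|w+\nabla^2w\|_{L^2}\le\sqrt\kappa\|w\|_\mu$. For (b), note that $(1-\eta)(1+\rho^2)/|1-\rho^2|$ is bounded, that $\eta$ has compact support, and that $H^2\subset L^\infty$. For (c), use $|e^{i\rho\omega\cdot x}-e^{i\omega\cdot x}|\le|\rho-1||x|$.

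In (d), both functions are integrals of $Eg(\rho x)$ against positive measures on $(1/2,2)$ that converge to the unit mass at $\rho=1$. The map $\rho\mapsto Eg(\rho\,\cdot)$ is continuous into $C^1(\mathbb R^d)$.

For (e), part (a) shows that $|\tilde w|\ge h/2$ on a ball of radius $ch$ around each point of the set, and that $\{|\tilde w|\ge h/2\}$ has volume at most $Ch^{-6}$. So the diameter is at most $Ch^{-6}h^{1-d}$.
\end{proof}

\subsection*{3. The barrier}

Let $\mathcal L$ be a finite set of nonzero levels, $\ell_0=\min_{\mathcal L}|\ell|$, and $M\ge1$. Let $\mathcal Z$ be the set of smooth $z$ such that
\[
\|\partial^\alpha z\|_{L^6}+\|\partial^\alpha z\|_{L^\infty}\le C_\alpha M\ \text{ for all }\alpha,\qquad |z+\nabla^2z|\le\ell_0/4 .
\]

\begin{lemma}
Let $\zeta>0$, and let the levels be regular for $\phi_1,\dots,\phi_n$. There are $\tau>0$ and a smooth $V(s,\xi)$ that vanishes for $|s|\le\ell_0/2$, such that $\mathcal V[z]=\int V(z,\nabla z)\,dx$ satisfies:

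(B1) $\mathcal V[z]\ge-\zeta$ for all $z\in\mathcal Z$.

(B2) $\mathcal V[z]\ge M^2$ if $z\in\mathcal Z$ and $|z-\ell|+|\nabla z|\le\tau$ at some point, for some $\ell\in\mathcal L$.

(B3) $|\mathcal V[\phi_i]|\le\zeta$ for $i\le n$.

In 2D, $V$ is a compactly supported function of $s$ alone. In 3D, it is a compactly supported function of $s$ and $|\xi|^2$.
\end{lemma}

\begin{proof}
For $d=3$, take $V=\tau^{-4}\sum_\ell\chi\big([(s-\ell)^2+|\xi|^2]/\tau^2\big)$, where $\chi\ge0$ equals $1$ on $[0,4]$ and vanishes beyond $9$. Then $\mathcal V\ge0$, and $\mathcal V[\phi_i]=0$ for small $\tau$. In case (B2), the integrand is at least $\tau^{-4}$ on a ball of radius $c\tau$, so $\mathcal V\ge c/\tau$.

For $d=2$, use the profile of Eq.~(\ref{v}), which equals $\frac{\sqrt\pi}2\tau^{1/4}\,\mathrm{Re}[e^{i\pi/4}(\tau-it)^{-3/2}]$, and set
\[
V(s)=\sum_{\ell\in\mathcal L}\chi_\ell(s)\,v_\tau\big(\mathrm{sgn}(\ell)(s-\ell)\big).
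\]
Here $\chi_\ell\ge0$ is smooth, equals $1$ near $\ell$, and is supported in $|s-\ell|<\ell_0/4$. It suffices to treat a term with $\ell>0$, since $\mathcal Z$ is invariant under $z\to-z$.

Where $z\ge\ell_0/2$, we have $\nabla^2z\le-\ell_0/4$, so one of $\partial_1^2z$, $\partial_2^2z$ is at most $-\ell_0/8$. Take a periodic partition of unity $\psi_j\ge0$ subordinate to small squares, with each point in at most four squares. Choose their side depending only on $M$ and $\ell_0$. If a square meets the support of $\chi_\ell(z)$, then on the doubled square $z\ge\ell_0/2$ and, after exchanging the axes if necessary, $\partial_1^2z\le-\ell_0/16$. The $L^6$ bound limits the number of these squares uniformly on $\mathcal Z$.

On each horizontal segment of such a doubled square, $z$ has at most one critical point. Let $h(x_2)$ be the value of $z$ there, and let $\beta(x_2)\ge0$ be the value of $\psi_j\chi_\ell(z)\sqrt{2\pi/|\partial_1^2z|}$ there. Put $\beta=0$ if there is no critical point. The stationary phase estimates \cite[Thms.~7.7.1 and 7.7.5]{Hormander} give, uniformly in $z\in\mathcal Z$, $x_2$, and $\lambda\ge1$,
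\[
\int\psi_j\chi_\ell(z)e^{i\lambda z}dx_1=\lambda^{-1/2}\beta\,e^{i(\lambda h-\pi/4)}+O(\lambda^{-3/2}).
\]
Insert this in Eq.~(\ref{v}). The range $\lambda\le1$ contributes a bounded error, and the remainder contributes $O(\int_1^\infty e^{-\tau\lambda}d\lambda/\lambda)$. Thus
\begin{equation}
\int\psi_j\chi_\ell(z)\,v_\tau(z-\ell)\,dx=\tau^{1/4}\left[\int\frac{\tau\,\beta\,dx_2}{\tau^2+(h-\ell)^2}+O\Big(\log\frac1\tau\Big)\right].
\label{Lor}
\end{equation}
The main term is nonnegative, which proves (B1) for small $\tau$.

Suppose now that $|z-\ell|+|\nabla z|\le\tau$ at $x^*$, and choose $j$ with $\psi_j(x^*)\ge1/4$. For $|x_2-x_2^*|\le\sqrt\tau$, we have $|\partial_1z(x_1^*,x_2)|\le C\sqrt\tau$. By strict concavity, the critical point on this segment exists and lies within $C\sqrt\tau$ of $x^*$. Hence $\beta\ge c$, and Taylor's formula gives $|h-\ell|\le C\tau$. The main term of Eq.~(\ref{Lor}) is then at least $c\tau^{-1/4}$, which proves (B2) for small $\tau$.

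Finally, on the support of $\chi_\ell$, the distribution of the values of $\phi_i$ is a finite measure. Its density is smooth near the regular level $\ell$. As $\tau\to0$, $(\tau-it)^{-3/2}$ converges as a distribution, and locally uniformly away from $t=0$. So $\mathcal V[\phi_i]=O(\tau^{1/4})$, which proves (B3).
\end{proof}

\subsection*{4. Construction of the perturbation}

We build $P$ in stages. Stage $n$ serves the waves $\phi_1,\dots,\phi_n$, and its data are chosen in the following order.

Let $D_{in}$ be the closed region enclosed by the crest $\Gamma_{p_i+n}$ of $\phi_i$. Choose $0<\delta_n\le1/n$ with $|\phi_i|\ge2\delta_n$ on $\partial D_{in}$ for $i\le n$. By Sard's theorem, choose a finite set $\mathcal L_n$ of nonzero levels that are regular for all these waves. We require that it contain $\pm1$, extend beyond their ranges on both sides, and have gaps smaller than $\delta_n$. A function that has the type of $\phi_i$ at a point is then within $\delta_n$ of $\phi_i$ there. With $\ell_0=\min_{\mathcal L_n}|\ell|$, set
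\[
M_n^2=4+\max_{i\le n}\|g_i\|^2,\qquad \zeta_n=\tfrac1{100}\min\{1/n,\ (\ell_0/2C_*)^2\},\qquad \varepsilon_n=\zeta_n/M_n^2 .
\]
Lemma 4 provides $V_n$ and $\tau_n$. Choose $K_n$ with $|V_n|\le K_ns^2$, $|\partial V_n|\le K_n|s|$, and $|\partial^2V_n|\le K_n$, where $\partial$ is the gradient in $(s,\xi)$.

Next choose $\mu_n\le1/n$ so small that
\begin{equation}
2\sqrt{\mu_n}\,K_n\le2^{-n}\min\{\varrho,\ \varepsilon_1\mu_1,\dots,\varepsilon_{n-1}\mu_{n-1}\},
\label{mun}
\end{equation}
and that the following hold for $\mu\in[\mu_n,2\mu_n]$:

(C1) $\gamma=2\sqrt{\mu_n}/\kappa\in[1,3]$ and $\sqrt\kappa\,M_n\le1/n$.

(C2) If $\|w\|_\mu\le M_n$, then $\tilde w\in\mathcal Z$, $\|w-\tilde w\|_{L^\infty}\le\ell_0/4$, and $|\mathcal V_n[w]-\mathcal V_n[\tilde w]|\le\zeta_n$.

(C3) For $i\le n$, $|\mathcal V_n[Jg_i]|\le2\zeta_n$. The levels are regular for $\widetilde{Jg_i}$, which has the type of $\phi_i$ on $D_{in}$ after a diffeomorphism.

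Condition (C2) is possible by Lemma 3(a,b), since both integrands vanish outside $\{|\tilde w|\ge\ell_0/4\}$, a set of bounded volume. Condition (C3) is possible by Lemma 3(d) and the isotopy theorem. One more smallness condition on $\mu_n$, involving only the data above, appears in Sec.~6.

Finally, define
\begin{equation}
P(s,\xi)=\sum_{n\ge1}2\sqrt{\mu_n}\,a_n^2\,V_n(s/a_n,\xi/a_n).
\label{P}
\end{equation}
We choose $a_n\le1/n$ so small that the $n$th term is supported in $|s|\le1$, that the earlier terms vanish for $|s|\le C_*M_na_n$, and that Eq.~(\ref{R}) below holds. By Eq.~(\ref{mun}), the series converges in $C^2$ and $\|P\|_{C^2}\le\varrho$. Each term vanishes near $s=0$, so $\partial P=o(|s|)$ uniformly in $\xi$.

Fix $n$ and $\mu\in[\mu_n,2\mu_n]$, and let $\mathcal G[w]=\mathcal F[u_s+a_nw]/(a_n^2\kappa)$. If $\|w\|_\mu\le M_n$, the earlier stages do not contribute, and
\[
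\mathcal G[w]=\tfrac12\|w\|_\mu^2+\gamma\,\mathcal V_n[w]+\int R(w,\nabla w)\,dx .
\]
Here $\kappa R$ is the sum of $a_nu_ss^3+a_n^2s^4/4$ and of the rescaled stages $j>n$. By Eq.~(\ref{mun}), those stages use at most half of the bounds
\begin{equation}
|R|\le\varepsilon_n\frac\mu\kappa s^2,\qquad|\partial R|\le\varepsilon_n\frac\mu\kappa|s|\qquad(|s|\le C_*M_n).
\label{R}
\end{equation}
The polynomial fits in the other half when $a_n$ is small. It follows that $|\int R\,dx|\le\varepsilon_n\|w\|_\mu^2\le\zeta_n$. Together with Lemma 4, (C2), and (C3), this gives, for $\|w\|_\mu\le M_n$ and $i\le n$,
\begin{equation}
\mathcal G[w]\ge\tfrac12\|w\|_\mu^2-7\zeta_n,\qquad \mathcal G[Jg_i]\le\tfrac12\|g_i\|^2+7\zeta_n,\qquad \mathcal G[w]\ge\tfrac14\|w\|_\mu^2 .
\label{G}
\end{equation}
For the last bound, $\mathcal V_n[w]=0$ if $\|w\|_{L^\infty}\le\ell_0/2$. Otherwise $\|w\|_\mu^2\ge100\zeta_n$, and the first bound applies.

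By (B2) and the first bound in Eq.~(\ref{G}), if $\|w\|_\mu\le M_n$ and $\mathcal G[w]\le\frac12\|g_i\|^2+8\zeta_n$, then
\begin{equation}
\|w\|_\mu^2\le\|g_i\|^2+30\zeta_n<M_n^2-3,\qquad |\tilde w-\ell|+|\nabla\tilde w|>\tau_n\ \text{ everywhere, for all }\ell\in\mathcal L_n .
\label{trap}
\end{equation}

\subsection*{5. Existence and stability}

Fix $i\le n$. Let $\mathcal U$ be the set of $w\in H^2$ such that $\|w\|_\mu<M_n$, the levels of $\mathcal L_n$ are regular for $\tilde w$, and $\tilde w\circ\Phi$ has the type of $\phi_i$ on $D_{in}$ for some diffeomorphism $\Phi$. This set is translation invariant and contains $Jg_i$. It is open by the isotopy theorem, since $\tilde w$ vanishes at infinity. Let $\mathcal M$ be the set of minimizers of $\mathcal G$ in $\mathcal U$.

\begin{lemma}
Every minimizing sequence in $\mathcal U$ has a subsequence that, after translations, converges in $H^2$ to an element of $\mathcal M$.
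\end{lemma}

\begin{proof}
Let $w_j$ be minimizing, with diffeomorphisms $\Phi_j$. Translate so that $\Phi_j(0)=0$. For large $j$, Eq.~(\ref{trap}) holds for $w_j$. On the connected set $\Phi_j(\partial D_{in})$ we have $|\tilde w_j|\ge\delta_n$. By Lemma 3(e), all the regions $\Phi_j(D_{in})$ therefore lie in a fixed ball.

Pass to a subsequence with $w_j\rightharpoonup w$ in $H^2$. Then $r_j=w_j-w\to0$ in $H^1_{\rm loc}$, and $\tilde w_j\to\tilde w$ in $C^1_{\rm loc}$. Let $f(y)$, with $y=(s,\xi)$, be the nonquadratic part of the density of $\mathcal G$. It has $f(0)=0$ and bounded second derivatives for bounded $s$, so $|f(y+y')-f(y)-f(y')|\le C|y||y'|$. Hence
\[
\mathcal G[w_j]=\mathcal G[w]+\mathcal G[r_j]+o(1),\qquad \|w_j\|_\mu^2=\|w\|_\mu^2+\|r_j\|_\mu^2+o(1).
\]
In particular, $\|r_j\|_\mu\le M_n$ for large $j$, and the last bound in Eq.~(\ref{G}) gives
\begin{equation}
\mathcal G[w]+\tfrac14\limsup_j\|r_j\|_\mu^2\le\inf_{\mathcal U}\mathcal G .
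\label{split}
\end{equation}
So $w$ satisfies Eq.~(\ref{trap}). For large $j$, the isotopy theorem gives $\Psi_j$ such that $\tilde w_j\circ\Psi_j$ has the type of $\tilde w$ on a ball slightly larger than the fixed one. Then $\tilde w\circ\Psi_j^{-1}\circ\Phi_j$ has the type of $\phi_i$ on $D_{in}$, so $w\in\mathcal U$. Equation~(\ref{split}) now shows that $w\in\mathcal M$ and $r_j\to0$.
\end{proof}

Thus $\mathcal M$ is nonempty and compact up to translations. Since $\mathcal U$ is open, each $w\in\mathcal M$ is a local minimizer and gives a steady state. Its second variation is nonnegative, so the self-adjoint linearization has no unstable spectrum.

The nonlinear terms of the evolution equation define a locally Lipschitz map from $H^2$ to $H^{-1}$. The theory of semilinear parabolic equations \cite{Henry} then gives a semiflow in $H^2$ along which $\mathcal F$ does not increase, and solutions continue as long as they stay bounded. For small $b>0$, the closed $b$-neighborhood of $\mathcal M$ lies in $\mathcal U$. By Lemma 5, the infimum of $\mathcal G$ on its boundary is strictly larger than $\min_{\mathcal U}\mathcal G$. Data close enough to $\mathcal M$ have energy below that infimum, so their orbits never reach the boundary. This proves (iv).

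\subsection*{6. Pattern, spectrum, and localization}

Each $w\in\mathcal M$ solves
\begin{equation}
(1+\nabla^2)^2w+\mu w=-\kappa\,\big[\partial_sf-\nabla\cdot\partial_\xi f\big](w,\nabla w),\qquad f=\gamma V_n+R .
\label{EL}
\end{equation}
The right side is in $L^2$, so $w\in H^4\subset C^2$. Moreover, $\|\partial f(w,\nabla w)\|_{L^2}$ is bounded by a constant that depends only on the data chosen before $\mu_n$. Indeed, $\partial V_n(w,\nabla w)$ is bounded and supported in a set of bounded volume, and Eq.~(\ref{R}) controls $\partial R$. Since $1-\eta$ vanishes near the unit sphere, Eq.~(\ref{EL}) gives
\[
\|w-\tilde w\|_{C^1}\le C\|w-\tilde w\|_{H^3}\le C_n'\kappa .
\]
The remaining condition on $\mu_n$ is $C_n'\kappa\le\tau_n/8$. By Eq.~(\ref{trap}) and the isotopy theorem, $w\circ\Phi'$ then has the type of $\phi_i$ on $D_{in}$ for some diffeomorphism $\Phi'$.

Given $\phi$, $\mathcal B$, and $\delta$, Lemma 1 and the isotopy theorem provide $i$ and $\Psi$ such that, in $\mathcal B$, $\phi_i\circ\Psi$ has the corridors of $\phi$ and is within $\delta/2$ of $\phi$. For large $n$, we have $\Psi(\mathcal B)\subset D_{in}$ and $\delta_n<\delta/2$. Then $\Phi=\Phi'\circ\Psi$ gives the first part of (ii).

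For the second part, the mean of a monochromatic wave over a sphere of radius $\pi$ is its central value times a nonpositive constant. This constant is $J_0(\pi)<0$ in 2D and $0$ in 3D. By Lemma 3(b,c), applied after a translation, and by (C1), $w$ is within $C/n$ of a monochromatic wave on each ball of radius $\pi$. For large $n$, such a ball cannot lie in a corridor.

We turn to the spectrum. Keep $i$ fixed, and take any sequence of minimizers $w_n$ with $n\to\infty$ and $\mu\in[\mu_n,2\mu_n]$. Translate them so that the diffeomorphisms in the definition of $\mathcal U$ satisfy $\Phi_n(0)=0$. By Eq.~(\ref{trap}), $\limsup\|w_n\|_\mu\le\|g_i\|$. Along a subsequence, $J^*w_n\rightharpoonup g$, and Lemma 3(c) gives $\tilde w_n\to Eg$ locally uniformly.

Fix a large $N$. For large $n$ and $p_i\le p\le N$, the hypersurfaces $\Phi_n(\Gamma_p)$ are nested around the origin. On them, $\tilde w_n$ satisfies Eq.~(\ref{crest}) up to an error $\delta_n$. By Lemma 3(e), the outermost has diameter at most $CN^8$, with $C$ independent of $n$ and $N$. Each ray from the origin first meets them in order. Passing to the limit in these meeting points verifies the hypothesis of Lemma 2, so $|g|\ge A_i$ almost everywhere. Since $\|g\|\le\|g_i\|$, we conclude that
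\begin{equation}
|g|=A_i\ \text{ a.e.},\qquad \|w_n-Jg\|_\mu^2=\|w_n\|_\mu^2-2\langle J^*w_n,g\rangle+\|g\|^2\to0 .
\label{strong}
\end{equation}
It follows that $\|w_n-Jg\|_{L^2}^2=o(\kappa/\mu)=o(\mu^{-1/2})$, whereas $\|Jg\|_{L^2}^2\sim c\mu^{-1/2}$ with $c>0$. Because $|g|$ is constant, $|\widehat{Jg}|^2$ is proportional to $\eta^2/m^2$. Removing the factor $\eta^2$ changes the normalized spectrum by $o(1)$ in $L^1$. Hence $\int|S_{w_n}-S_\mu|\,dk\to0$. Every sequence has a subsequence with this property, which proves (iii).

Equation~(\ref{strong}) and Lemma 3(b,d) also give $w_n\to Eg$ uniformly. Since $Eg$ vanishes at infinity, there can be no sequence with $|x_n|\to\infty$ and $|w_n(x_n)|\ge\delta$. This proves the uniform radius in (i).

For the exponential decay, let $G$ be the Green's function of $(1+\nabla^2)^2+\mu$, and put $G_1=|G|+|\nabla G|$. As $G$ is a combination of two Yukawa kernels with complex masses, $\int G_1e^{c|x|}dx<\infty$ for some $c=c(\mu)>0$. Equation~(\ref{EL}) gives $|w|\le G_1*(Q|w|)$, where $Q$ is bounded and tends to zero at infinity because $\partial f=o(|s|)$. Let $X_L=\sup_x e^{c\min(|x|,L)}|w(x)|$. Splitting $Q$ into a compactly supported part and a small part yields $X_L\le C+X_L/2$, with $C$ independent of $L$. Letting $L\to\infty$ completes (i).

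Finally, Eq.~(\ref{strong}) shows that the minimizers associated with $\phi_i$ satisfy $\|w\|_\mu\to A_i|S^{d-1}|^{1/2}$ as $n\to\infty$. These limits are distinct, and the norm is invariant under rigid motions. Any fixed number of the waves $\phi_i$ therefore gives noncongruent stable states for all large $n$. This completes the proof of the theorem. $\square$

\end{document}
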